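\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}\nc{\bD}{\mathbb D}\nc{\bP}{\mathbb P}\nc{\bA}{\mathbb A}
\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cE}{\mathcal E}\nc{\cH}{\mathcal H}\nc{\cK}{\mathcal K}
\nc{\cL}{\mathcal L}\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}\nc{\cT}{\mathcal T}
\nc{\cV}{\mathcal V}\nc{\cW}{\mathcal W}
\nc{\g}{\mathfrak g}\nc{\h}{\mathfrak h}\nc{\fb}{\mathfrak b}\nc{\fk}{\mathfrak k}\nc{\fl}{\mathfrak l}
\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}\nc{\fq}{\mathfrak q}\nc{\fu}{\mathfrak u}
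\nc{\Om}{\Omega}\nc{\torus}{\bC^\times}\nc{\ol}{\overline}\nc{\wti}{\widetilde}\nc{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\At}{At}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Sym}{Sym}

\title{Simple perverse coherent sheaves on symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple graded perverse coherent sheaves on an arbitrary conical symplectic singularity. Graded Poisson modules on a symplectic leaf turn out to be the representations of a complex Lie group that covers an algebraic group. In particular, Dumanski's upper bound for the Tannakian group of a leaf is an equality. We also construct the perverse t-structure for modules over a Lie algebroid without assuming a dualizing object, and show that for strongly equivariant modules the derived category has to be modified.
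\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Perverse coherent sheaves}
Let an algebraic group act on a variety with finitely many orbits, the dimensions of adjacent orbits differing by at least two. Following Deligne, Bezrukavnikov \cite{Bez00} and Arinkin--Bezrukavnikov \cite{AB10} constructed a t-structure on the equivariant derived category whose heart has finite length. Its simple objects are indexed by an orbit and an irreducible representation of the stabilizer. For the nilpotent cone this is one side of the Lusztig--Vogan bijection.

\subsection{Symplectic singularities}
Dumanski \cite{Dum25} carried this construction over to Lie algebroids. His general theorem \cite[Theorem~3.16]{Dum25} assumes an equivariant dualizing object, and it indexes simple objects by an orbit and a simple module on that orbit. For the cotangent algebroid $\Om_X$ of a conical symplectic singularity $X$, the orbits are the symplectic leaves. One obtains a basis of the Grothendieck group of graded Poisson sheaves.

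To know the index set of this basis, one has to describe the category $\cC_S$ of graded coherent $\Om_X|_S$-modules on a leaf $S$. There is no stabilizer to appeal to, and the problem is left open in \cite{Dum25}. What is proved there, in Theorem~4.5, is a two-sided estimate for the Tannakian group of $\cC_S$ when $S\neq\{0\}$:
\begin{equation}\label{eq:estimate}
\exp^{\pi_{\le 2}(\bP S)}(\h^+)\twoheadrightarrow \Gal(S)\twoheadrightarrow \exp^{\pi_{\le 2}(\bP S)}(\h^+)^{\mathrm{ad}}.
\end{equation}
Here $\bP S=[S/\torus]$, and $\h^+$ is the inertia Lie algebra of $\Om_X\oplus\cO_X\hbar$ at a point of $S$. The group on the left governs holomorphic modules. The group on the right sees only local systems and the adjoint module. We know of no later improvement of either theorem.

\subsection{Main results}

\subsubsection{The perverse t-structure}
In Theorem~\ref{thm:perverse} we prove the existence of the t-structure, finite length, and the classification by IC-extensions \emph{with no assumption on dualizing objects}. The theorem applies, for instance, to every separated Poisson scheme of finite type with finitely many symplectic leaves, Gorenstein or not.

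We work with weakly equivariant modules, which is the setting of graded Poisson sheaves. This matters: Example~\ref{ex:counter} shows that \cite[Theorem~3.16]{Dum25} fails as stated for the derived category of strongly equivariant modules over a general Harish-Chandra algebroid. Corollary~\ref{cor:strong} gives a version valid for all such algebroids, with the Grothendieck group and the index set of simple objects predicted in \cite{Dum25}.

\subsubsection{Simple modules on a symplectic leaf}
Our main result, Theorem~\ref{thm:main}, describes $\cC_S$ for every leaf of every conical symplectic singularity. Every graded holomorphic module on $S$ is algebraic, so \emph{the first arrow in \eqref{eq:estimate} is an isomorphism}. Moreover,
\[
\cC_S\simeq\Rep\Sigma_S,
\]
where $\Sigma_S$ is a complex Lie group with Lie algebra $\h^+$ that covers an affine algebraic group. It is an extension of $\torus$ by a group $\Sigma_1$, which fits into an exact sequence
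\[
\pi_2(S)\longrightarrow\cH\longrightarrow\Sigma_1\longrightarrow\pi_1(S)\longrightarrow1 .
\]
Here $\pi_1(S)$ is finite, and $\cH$ is the simply connected group of the conormal Lie algebra of $S$. Hence the simple perverse coherent sheaves are indexed by the pairs
\[
(\text{a leaf }S,\ \text{an irreducible representation of }\Sigma_S).
\]

The proof has two main steps. We first show that $\Om_X|_S$ is the Atiyah algebroid of an \emph{algebraic} principal bundle (Proposition~\ref{prop:integration}). After that, the only obstruction to algebraizing a holomorphic module is a class in $H^1(\wti S,\cO)$, where $\wti S$ is the universal cover. This group is often infinite-dimensional. We show that the class vanishes by computing weights along the boundary of $S$ (Proposition~\ref{prop:vanishing}).

\subsubsection{Examples}
We compute the answer for symplectic quotient singularities, and relate it to centralizers for nilpotent cones and Slodowy slices.

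\subsection{Earlier work and further questions}
Constructing t-structures by truncating local cohomology goes back to Gabber \cite{Gab04} and Kashiwara \cite{Kas04}; see also \cite{AJS10}. Our treatment of IC-extension follows \cite{Bez00,AB10}. In differential geometry, $\Sigma_1$ is the isotropy group of the Weinstein groupoid and $\pi_2(S)\to\cH$ is the monodromy map of Crainic--Fernandes \cite{CF03}. The way we untwist representations of $\Sigma_S$ is in the spirit of Hochschild--Mostow \cite{HM57}. For the open leaf, the conclusion about \eqref{eq:estimate} was expected in \cite{Dum25}; compare \cite{Los21}.

Two deep results are used as black boxes. One is Braun's finiteness theorem for fundamental groups \cite{Bra21}. The other is Kaledin's conjecture that symplectic singularities are formally conical, proved in the recent preprint of Xu--Zhuang \cite{XZ26} after work of Namikawa--Odaka \cite{NO25}. We do not need its hyperk\"ahler refinement \cite{Oda26}.

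We do not parametrize the simple \emph{ungraded} modules, which include all irreducible algebraic connections on $S$ (Remark~\ref{rem:ungraded}). We also do not know whether the failure in Example~\ref{ex:counter} occurs for $\Om_X$ on a symplectic singularity.

\subsection{The paper is organized as follows}
Section~\ref{sec:perverse} constructs the t-structure for a general Lie algebroid. Section~\ref{sec:leaf} describes modules on a symplectic leaf. Section~\ref{sec:examples} contains examples.

\section{Perverse coherent modules over Lie algebroids}\label{sec:perverse}

\subsection{Setting}
Let $X$ be a separated scheme of finite type over $\bC$, acted on by an affine algebraic group $G$. Let $(\cL,\rho)$ be a quasi-coherent $G$-equivariant Lie algebroid. A \emph{module} is a $G$-equivariant quasi-coherent sheaf with a $G$-equivariant action of $\cL$. No relation between the actions of $\g=\Lie G$ and $\cL$ is imposed. These are the same as strongly equivariant modules over the Harish-Chandra algebroid $(G,\cL\oplus\cO_X\otimes\g)$, see \cite[1.8]{BB93}. We write $\cW(X)$ for the category of modules, and $D(X)\subset D^b\cW(X)$ for the complexes with $\cO_X$-coherent cohomology.

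We assume that $X$ is a finite disjoint union of \emph{orbits}. An orbit is a smooth $G$-stable locally closed subvariety $S$, whose components are permuted transitively by $G$, such that $\rho(\cL)$ and $\g$ span $T_sS$ at each closed point $s\in S$. Coherent modules on an orbit are locally free \cite[Lemma~2.7]{Dum25}.

A closed subset is \emph{invariant} if it is a union of orbits. On a connected smooth variety, an ideal stable under all vector fields is $0$ or $\cO$. Hence a $G$-stable closed subset is invariant as soon as it is cut out by an ideal stable under $\rho(\cL)$. In particular, orbit closures and supports of coherent modules are invariant.

A \emph{perversity} is an integer-valued function $p$ on orbits with
\[
0\le p(S')-p(S)\le\dim S-\dim S'\qquad\text{for }S'\subset\ol S .
\]
It is \emph{strict} if both inequalities are strict for $S'\ne S$. For a point $x$ of the scheme $X$ put $\depth_xF=\inf\{i: H^i_x(F)\ne0\}$, where $H_x^i$ is the local cohomology of the underlying complex of $\cO_{X,x}$-modules. Let $\eta_S$ be a generic point of $S$, and put $\delta_S(F)=\depth_{\eta_S}F$. As in \cite{Bez00,Dum25}, define full subcategories of $D(X)$ by
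\begin{equation}\label{eq:def}
\begin{aligned}
F\in D^{p,\le0}&\iff H^i(F)_{\eta_S}=0\ \text{ for all $S$ and all } i>p(S),\\
F\in D^{p,\ge0}&\iff \delta_S(F)\ge p(S)\ \text{ for all }S.
\end{aligned}
\end{equation}

\subsection{Preparatory lemmata}

\begin{lem}\label{lem:localcoh}
Let $Z$ be an invariant closed subset with complement $j\colon U\to X$. The functor $j^*\colon D^b\cW(X)\to D^b\cW(U)$ has a right adjoint $Rj_*$, which commutes with passing to underlying complexes of quasi-coherent sheaves.
\end{lem}
\begin{proof}
Let $V\subset U$ be an affine open subset. The functor $M\mapsto M(V)$ from $\cW(U)$ to $\cL|_V$-modules is exact. Its right adjoint is $N\mapsto a_*(\cO_G\boxtimes N)$, where $a\colon G\times V\to U$ is the action map and $\cL$ acts through the isomorphism $a^*\cL\simeq\cO_G\boxtimes\cL|_V$. This right adjoint preserves injectives.

Using a finite affine cover of $U$, we embed any module in a finite sum of modules $a_*(\cO_G\boxtimes N)$ with $N$ injective. Both $a$ and $ja$ are affine morphisms, so these modules are $j_*$-acyclic as quasi-coherent sheaves. Thus $\cW(U)$ has enough injectives and all of them are acyclic.
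\end{proof}

We define $R\Gamma_Z$ by the triangle $R\Gamma_ZF\to F\to Rj_*j^*F$. It lifts the usual local cohomology, and $\Hom(F',R\Gamma_ZF)=\Hom(F',F)$ whenever $j^*F'=0$.

Let $\bD$ be Grothendieck duality on $D^b_{\mathrm{coh}}(X)$, normalized by the structure map to a point. It always exists. We apply it only to underlying complexes, so no equivariance is required of it. Write $\dim x=\dim\ol{\{x\}}$. We use two standard facts \cite{Gro68,AB10}, valid for $F\in D^b_{\mathrm{coh}}(X)$:
\begin{equation}\label{eq:duality}
\begin{gathered}
H^i_x(F)\ne0\iff x\in\supp H^{-i-\dim x}(\bD F),\\
R\Gamma_ZF\in D^{\ge k}\iff\depth_xF\ge k\ \text{ for all }x\in Z.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:depth}
For $F\in D(X)$, the supports of the sheaves $H^i(\bD F)$ are invariant. Hence $\depth_xF=\delta_S(F)+\dim S-\dim x$ for every point $x\in S$.
\end{lem}
\begin{proof}
The supports are $G$-stable because $g^*F\simeq F$ for $g\in G$. Let $\ell$ be a section of $\cL$ on an affine open $V$. Embed $V$ in $\bA^N=\Spec P$ and lift $\rho(\ell)$ to a derivation $\partial$ of $P$. Through $\ell$, the complex $F(V)$ is a complex of modules over the Ore extension $P[\partial]$. A free resolution over $P[\partial]$ is free over $P$. Therefore $H^i(\bD F)(V)\simeq\Ext_P^{i+N}(F(V),P)$ carries an operator satisfying the Leibniz rule for $\partial$, and its annihilator is $\partial$-stable. The second claim now follows from \eqref{eq:duality}.
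\end{proof}

The next lemma is a form of Grothendieck's finiteness theorem.

\begin{lem}\label{lem:finite}
Let $F\in D(X)$ and let $Z$ be an invariant closed subset. Suppose that $\delta_S(F)+\dim S-\dim S'>k$ for all orbits $S\not\subset Z$ and $S'\subset\ol S\cap Z$. Then $H^i(R\Gamma_ZF)$ is coherent for $i\le k$.
\end{lem}
\begin{proof}
The conclusion concerns the underlying complex and is stable under extensions. The complex $F=\bD\bD F$ is an iterated extension of complexes $(\bD N)[m]$, where $N$ is either the $Z$-torsion subsheaf of $H^m(\bD F)$ or the quotient by it. In the first case $R\Gamma_Z\bD N=\bD N$ is coherent.

In the second case, by Lemma~\ref{lem:depth}, $\supp N$ is a union of closures of orbits $S\not\subset Z$ contained in $\supp H^m(\bD F)$. These orbits satisfy $\delta_S(F)\le-m-\dim S$. By \eqref{eq:duality}, $R\Gamma_Z(\bD N)[m]$ lives in degrees at least $-m-\dim(Z\cap\supp N)$. This number exceeds $k$ by the hypothesis.
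\end{proof}

\subsection{The perverse t-structure}

\begin{prop}\label{prop:t}
For any perversity $p$, formulae \eqref{eq:def} define a bounded t-structure on $D(X)$.
\end{prop}
\begin{proof}
The union $Z_k$ of the orbits with $p(S)\ge k$ is closed. We have $F\in D^{p,\le0}$ if and only if $\supp H^k(F)\subset Z_k$ for all $k$. By Lemma~\ref{lem:depth} and \eqref{eq:duality}, $F\in D^{p,\ge0}$ if and only if $R\Gamma_{Z_k}F\in D^{\ge k}$ for all $k$. Filtering $F$ by its cohomology sheaves gives, for any $F'\in D^b\cW(X)$,
\begin{equation}\label{eq:orth}
\Hom(F,F')=0\quad\text{if }F\in D^{p,\le0}\text{ and }R\Gamma_{Z_k}F'\in D^{>k}\text{ for all }k .
\end{equation}

It remains to construct truncations. Let $a=\min p$ and $b=\max p$. Given $F\in D(X)$, we construct maps $F\to F_a\to\dots\to F_b$ in $D(X)$, with fibers in $D^{p,\le0}$, such that
\[
(*_k)\qquad R\Gamma_{Z_i}F_k\in D^{>i}\quad\text{for all }i\le k .
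\]
Then $F\to F_b$ is the required truncation. Take $F_a=\tau_{>a}F$.

Suppose $F_{k-1}$ is constructed. Since $Z_k\subset Z_{k-1}$, the complex $R\Gamma_{Z_k}F_{k-1}$ lies in $D^{\ge k}$. Its $k$-th cohomology $T$ is the $Z_k$-torsion of $H^k(R\Gamma_{Z_{k-1}}F_{k-1})$. For orbits $S\not\subset Z_k$ and $S'\subset\ol S\cap Z_k$, condition $(*_{k-1})$ gives
\[
\delta_S(F_{k-1})+\dim S-\dim S'\ge (p(S)+1)+(p(S')-p(S))>k .
\]
So $T$ is coherent by Lemma~\ref{lem:finite}, and $T[-k]\in D^{p,\le0}$.

Let $F_k$ be the cone of $T[-k]\to F_{k-1}$. For $i\le k$, the complex $R\Gamma_{Z_i}F_k$ is the cone of $T[-k]\to R\Gamma_{Z_i}F_{k-1}$. It lies in $D^{>i}$ for degree reasons if $i\le k-2$. The same holds for $i=k-1$ because the map on $H^k$ is injective, and for $i=k$ because that map is bijective. This proves $(*_k)$. Boundedness follows from $D^{\le a}\subset D^{p,\le0}$ and $D^{\ge b}\subset D^{p,\ge0}$.
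\end{proof}

Denote the heart by $\cP$. Restriction to the complement of an invariant closed subset $Z$ is t-exact, so the objects supported on $Z$ form a Serre subcategory $\cP_Z$.

\subsection{IC-extension and irreducible objects}
Let $p$ be strict. Fix an invariant closed subset $Z$ and an orbit $S$ open in $Z$. Put $Z'=Z\setminus S$, and let $j\colon X\setminus Z'\to X$ be the inclusion. The functor $r(F)=j^*F[p(S)]$ is exact on $\cP_Z$, and takes values in coherent modules set-theoretically supported on $S$. These have finite length, since powers of the ideal of $S$ filter them by vector bundles on $S$.

Let $p^\pm$ equal $p\pm1$ on $Z'$ and $p$ elsewhere. Both are perversities because $p$ is strict. Put $\cP_{!*}=\cP_Z\cap D^{p^-,\le0}\cap D^{p^+,\ge0}$.

\begin{lem}\label{lem:IC}
\begin{enumerate}[a)]
\item Every $F\in\cP_Z$ has a three-step filtration whose middle quotient $F_{!*}$ lies in $\cP_{!*}$ and whose other quotients lie in $\cP_{Z'}$.
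\item The functor $r$ is fully faithful on $\cP_{!*}$. Objects of $\cP_{!*}$ have no nonzero subobjects or quotients in $\cP_{Z'}$.
\end{enumerate}
\end{lem}
\begin{proof}
a) Consider the truncation triangles
\[
F'=\tau^{p^-}_{\le0}F\to F\to C,\qquad K\to F'\to F_{!*}=\tau^{p^+}_{\ge0}F'.
\]
The complex $C$ is supported on $Z'$ and lies in $D^{p^-,\ge1}$, hence in $D^{p,\ge0}$. Also $F'\in D^{p,\le0}$. The long exact sequence of perverse cohomology shows that $F',C\in\cP$. In the same way $K$ is supported on $Z'$ and lies in $D^{p,\le0}$, and $K,F_{!*}\in\cP$. Finally, $F_{!*}\in D^{p^-,\le0}$, as it is an extension of $K[1]$ by $F'$.

b) Let $F,F'\in\cP_{!*}$, and let $Z_k^\pm$ be the sets $Z_k$ for $p^\pm$. Since $Z_k^-\cap Z'\subset Z^+_{k+2}$, we have $R\Gamma_{Z^-_k}R\Gamma_{Z'}F'\in D^{\ge k+2}$. By \eqref{eq:orth} for $p^-$, $\Hom(F,R\Gamma_{Z'}F'[i])=0$ for $i=0,1$. Hence $\Hom(F,F')=\Hom(j^*F,j^*F')$. The last claim holds because $\cP_{Z'}\subset D^{p^+,\le-1}\cap D^{p^-,\ge1}$.
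\end{proof}

\begin{thm}\label{thm:perverse}
Let $\cL$ be a $G$-equivariant Lie algebroid with finitely many orbits on a separated scheme $X$ of finite type, and let $p$ be a strict perversity. Then \eqref{eq:def} is a bounded t-structure on $D(X)$, and its heart has finite length.

For each orbit $S$ and each simple coherent module $V$ on $S$, there is a unique simple object $\IC(S,V)$ supported on $\ol S$ that restricts to $V[-p(S)]$. Every simple object is of this form, and their classes are a basis of the Grothendieck group of coherent modules.
\end{thm}
\begin{proof}
Let $h\colon S\to X$ be the inclusion. Strictness implies that $\ol S\setminus S$ has codimension at least $2$ in $\ol S$. So the non-derived direct image $h_*V$ is coherent. With $Z=\ol S$, put $\IC(S,V)=\bigl({}^pH^0(h_*V[-p(S)])\bigr)_{!*}$. By Lemma~\ref{lem:IC} this object is simple. The same lemma shows that, for any $Z$ in which $S$ is open, a simple object of $\cP_Z$ with $r\neq0$ lies in $\cP_{!*}$ and is determined by its image under $r$.

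We show that each $F\in\cP_Z$ has a finite filtration by IC-objects, by induction on the number of orbits in $Z$ and then on the length of $r(F)$. By Lemma~\ref{lem:IC}a) we may assume $0\neq F\in\cP_{!*}$. Choose a simple submodule $V\subset r(F)$. By Lemma~\ref{lem:IC}b), the inclusion extends to a nonzero map $\IC(S,V)\to F$. This map is injective, and the induction hypothesis applies to its cokernel.

The last claim follows because the standard and the perverse t-structures are both bounded.
\end{proof}

\subsection{Strongly equivariant modules}
Now let $(G,\cL)$ be a Harish-Chandra algebroid, with structure map $i\colon\g\to H^0(X,\cL)$. A module $M$ is \emph{strongly equivariant} if, for all $\xi\in\g$, the $\cO_X$-linear operator $\xi_M-i(\xi)$ vanishes. Let $D_{\mathrm{str}}(X)\subset D(X)$ consist of the complexes whose cohomology sheaves have finite filtrations with strongly equivariant quotients.

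\begin{cor}\label{cor:strong}
Theorem~\ref{thm:perverse} holds for $D_{\mathrm{str}}(X)$, with $V$ strongly equivariant and with the Grothendieck group of strongly equivariant coherent modules.
\end{cor}
\begin{proof}
Modules with such a finite filtration form a Serre subcategory of $\cW(X)$. The operator $\xi_M-i(\xi)$ is natural in $M$, and induces the corresponding operator on $R^kj_*M$. So this subcategory is preserved by local cohomology and by $h_*$. All the constructions above therefore stay inside $D_{\mathrm{str}}(X)$. The statement about Grothendieck groups follows by d\'evissage.
\end{proof}

One cannot use instead the derived category of the abelian category of strongly equivariant modules, as is done in \cite{Dum25}.

\begin{example}\label{ex:counter}
Let $G=SL_6$ act on $X=\bA^6$, and let $j\colon U=X\setminus\{0\}\to X$. Let $\cK\subset\cO_X\otimes\g$ consist of the sections whose value at each $u\in U$ lies in the nilradical of the stabilizer $\g_u$. It is a $G$-stable subsheaf of the kernel of the anchor, hence an ideal. Put $\cL=(\cO_X\otimes\g)/\cK$. The orbits are $U$ and $\{0\}$, and $\cO_X$ is a dualizing object. Take $p(U)=-3$ and $p(0)=0$.

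Strongly equivariant modules on $U$ are the rational representations of $SL_5$, so all of them are injective. The kernel $V$ of the map $\cO_U^6\to\cO_U$ given by the coordinates is such a module. As $j^*$ is exact, $j_*V$ is injective among strongly equivariant modules on $X$. The sequence $0\to j_*V\to\cO_X^6\to\fm_0\to0$ gives $H^2_0(j_*V)=\bC$. So $M=j_*V[3]$ is not in $D^{p,\ge0}$.

Suppose that \eqref{eq:def} were a t-structure on the derived category of strongly equivariant modules with coherent cohomology. Take a triangle $F_1\to M\to F_2$ with $F_1\in D^{p,\le-1}$ and $F_2\in D^{p,\ge0}$. By injectivity, $\Hom(F_1,M)=\Hom(j^*H^{-3}(F_1),V)=0$. Then $M$ is a direct summand of $F_2$, a contradiction.
\end{example}

\section{Poisson modules on a symplectic leaf}\label{sec:leaf}

\subsection{Symplectic singularities}
From now on $X=\Spec A$ is a conical symplectic singularity: $A=\bigoplus_{i\ge0}A_i$, $A_0=\bC$, and the bracket has degree $-d<0$. We do not require $A_i=0$ for $0<i<d$. Write $E$ for the Euler derivation and $\xi_f=\{f,\cdot\}$. We grade $\Om_X$ so that $df$ has degree $\deg f-d$.

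Section~\ref{sec:perverse} applies with $G=\torus$, $\cL=\Om_X$ and $p(S)=-\frac12\dim S$. The heart is the category of graded perverse coherent sheaves of \cite[Definition~4.4]{Dum25}.

Fix a leaf $S$ and a closed point $x\in S$. Let $\cC_S$ be the category of coherent modules on $S$, and $\cC_S^\an$ its holomorphic analogue. Put $\cL^+=\Om_X|_S\oplus\cO_S\hbar$, where $\hbar$ acts as the grading operator. Let $\h\subset\h^+$ be the fibers at $x$ of the kernels of the anchors of $\Om_X|_S$ and $\cL^+$. Thus $\h$ is the conormal space of $S$, and $\h^+/\h=\bC$.

We use the following results. Here $y\in X$ is a closed point and $(R,\fm)$ is the completed local ring at $y$.
\begin{enumerate}
\item[(K)] \cite[Theorems 2.3 and 2.5]{Kal06} There are finitely many leaves, and the normalization of each leaf closure is a symplectic singularity. Moreover $R=R_0[[v_1,\dots,v_{2k}]]$, where the derivations $\partial/\partial v_i$ are Hamiltonian and the maximal ideal of $R_0$ generates the ideal of the leaf through $y$.
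\item[(B)] \cite[Theorem 1]{Bra21} The smooth locus of a small ball around a klt singularity has finite fundamental group. Symplectic singularities are klt by \cite{Bea00}.
\item[(XZ)] \cite[Theorem 1.2]{XZ26} As a Poisson algebra, $R$ is the completion of a conical symplectic singularity at its vertex. The compatibility with brackets follows from the uniqueness of the symplectic form on a germ, proved in an appendix of that paper.
\end{enumerate}

\begin{lem}\label{lem:local}
\begin{enumerate}[a)]
\item The Poisson center of $R$ is $\bC$, and every Poisson derivation of $R$ is $\xi_f$ for some $f\in R$.
\item There is a derivation $E_y=cE+\xi_f$ of $R$, with $c\in\bC$ and $f\in R$, such that $\fm$ is generated by eigenvectors of $E_y$ with positive eigenvalues.
\end{enumerate}
\end{lem}
\begin{proof}
Use (XZ) and decompose into homogeneous components. This reduces a) to the coordinate ring of a cone. There the center is trivial because the bracket is generically nondegenerate, and Poisson derivations are Hamiltonian by \cite[Proposition~2.14]{Los16}. For b), let $E_y$ be the Euler derivation of this cone. Both $E_y$ and $E$ rescale the bracket, so some $E_y-cE$ is a Poisson derivation.
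\end{proof}

\begin{lem}\label{lem:gaga}
\begin{enumerate}[a)]
\item The group $\pi_1(S)$ is finite.
\item Every $\torus$-invariant holomorphic section of a $\torus$-equivariant algebraic vector bundle $\cV$ on $S$ is algebraic. In particular, $\cC_S\to\cC_S^\an$ is fully faithful.
\end{enumerate}
\end{lem}
\begin{proof}
The normalization $Y_0$ of $\ol S$ is a klt affine cone, and $Y_0\setminus S$ has codimension at least $2$. So $\pi_1(S)$ is the fundamental group of the smooth locus of $Y_0$, which is finite by (B).

Since $S$ is quasi-affine, $\cV^*$ is generated by finitely many homogeneous sections. Hence $\cV$ is a subbundle of a sum of shifted copies of $\cO_S$. A homogeneous holomorphic function on $S$ extends to $Y_0$ by normality, and is therefore a polynomial.
\end{proof}

The full faithfulness in b) is also part of \cite[Theorem~4.5]{Dum25}.

\subsection{Integration of the cotangent algebroid}
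For a principal bundle $P\to S$, let $\At(P)$ be its Atiyah algebroid of invariant vector fields.

\begin{prop}\label{prop:integration}
There exist an affine algebraic group $H$ with $\Lie H=\h^+$, a surjective character $\nu\colon H\to\torus$, and a connected $H$-variety $Q$ with a $\nu$-equivariant map $Q\to S$, such that:
\begin{enumerate}[a)]
\item $Q\to S$ is a principal bundle for $H_1=\ker\nu$;
\item $\At(Q)\simeq\Om_X|_S$ as $\torus$-equivariant Lie algebroids.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the graded Lie algebras $\fl=A/\bC$ and $\fl^+=\fl\rtimes\bC\hbar$. They act on $S$ by the fields $\xi_f$ and $E$. Let $\cT$ be the category of $\torus$-equivariant coherent modules over the transitive action algebroid $\cO_S\otimes\fl$. On them $\hbar$ acts as the grading operator. All objects of $\cT$ are vector bundles, so $\cT$ is Tannakian, with fiber functor the fiber at $x$.

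Let $J_n$ be the quotient of $\cO_S\otimes A$ by the $(n+1)$-st power of the kernel of the multiplication map to $\cO_S$. With the diagonal action it is an object of $\cT$. Its fiber is $R/\fm^{n+1}$, where $R=\widehat\cO_{X,x}$. Let $\cO(1)$ be $\cO_S$ with grading shifted by one, and put $M=J_n\oplus\cO(1)$.

Let $\cB$ be the image of $\cO_S\otimes\fl^+$ in the Atiyah algebroid of $M$. The kernel of its anchor is a subobject of $M^*\otimes M$. Its fiber $\fb\subset\mathfrak{gl}(M_x)$ is the image of the subalgebra $\fl^+_x$ of elements whose vector field vanishes at $x$.

\emph{Step 1: for large $n$, the surjection $\cO_S\otimes\fl^+\to\cL^+$, $f\mapsto df$, $\hbar\mapsto\hbar$, factors through $\cB$.}
The kernel of $\cO_S\otimes\fl^+\to\cB$ maps onto a subobject of the kernel of the anchor of $\cL^+$. So it suffices to check the claim in the fiber at $x$.

An element of $\fl_x^+$ that kills $M_x$ has no $\hbar$-component, because of $\cO(1)$. Hence it lies in $K_n=\{f\in\fm:\{f,R\}\subset\fm^{n+1}\}$. The $K_n$ are decreasing closed subspaces of the linearly compact space $\fm$, and their intersection is zero by Lemma~\ref{lem:local}a). Therefore $K_n\subset\fm^2$ for large $n$, as needed. Fix such an $n$, and put $\fk=\ker(\fb\to\h^+)$.

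\emph{Step 2: $\fb$ and $\fk$ are algebraic subalgebras of $\mathfrak{gl}(M_x)$.}
Consider the pro-algebraic group of pairs $(g,t)$, where $g$ is an automorphism of $R$, $t\in\torus$, and $\{gf_1,gf_2\}=t^dg\{f_1,f_2\}$. It acts on $M_x=R/\fm^{n+1}\oplus\bC$, with $t$ scaling the second summand. By Lemma~\ref{lem:local}a), its Lie algebra consists of the pairs $(\xi_f+cE,c)$, with $f\in R$, such that $\xi_f+cE$ preserves $\fm$. Since $A$ is dense in $R$, the image of this Lie algebra is $\fb$. So $\fb$ is algebraic.

The algebra $\fk$ is the image of $\fm^2$. Let $I\subset R$ be the ideal of $S$. Then $\fn=I\fm+\fm^3$ is a Lie ideal of $\fm^2$, and $\fm^2/\fn\simeq\mathfrak{sp}(T_xS)$. We have $\{\fn,\fm\}\subset I+\fm^2$ and $\{\fn,I+\fm^2\}\subset\fm^2$, so $\fn$ acts nilpotently on $M_x$. A linear Lie algebra whose radical consists of nilpotent operators is algebraic.

\emph{Step 3: $\cB$ is an Atiyah algebroid.}
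Let $B\subset GL(M_x)$ be the Tannakian group of the subcategory of $\cT$ generated by $M$. The forgetful functor to vector bundles defines a principal $B$-bundle $P_B\to S$, see \cite{DM82}. The actions of $\torus$ and $\fl^+$ lift to $P_B$ and commute with $B$. So $\cB\subset\At(P_B)$ and $\fb\subset\Lie B$.

Let $B_0$ and $K$ be the connected subgroups with Lie algebras $\fb$ and $\fk$. They are closed by Step~2. They are normal because $\fb$ and $\fk$ are fibers of subobjects of $M^*\otimes M$.

Let $N\in\cT$ correspond to a faithful representation of $B/B_0$. The kernel of the anchor of $\cB$ acts trivially on $N$. So $\fl^+$ acts through a flat connection $\nabla$, and the grading operator is $\nabla_E$. The monodromy group $\Phi\subset GL(N_x)$ is finite by Lemma~\ref{lem:gaga}a). Any tensor on $N_x$ fixed by $\Phi$ extends to a flat holomorphic section. This section is $\torus$-invariant, hence algebraic by Lemma~\ref{lem:gaga}b). So the tensor is fixed by $B$.

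A finite linear group is the stabilizer of its invariant tensors. Thus $B/B_0\subset\Phi$ is finite, and $\cB=\At(P_B)$.

\emph{Step 4.}
Put $H=B/K$ and $P=P_B/K$, so that $\At(P)=\cL^+$. Replace $P$ by a connected component and $H$ by its stabilizer. The generator of $\cO(1)$ gives an invertible function $t$ on $P$. It is semi-invariant under $H$, has weight $\pm1$ under $\torus$, and is killed by $\fl$.

Let $Q=\{t=1\}\simeq P/\torus$, with the induced action of $H$. The map $Q\to S$ is equivariant along a character $\nu$, and is a principal $\ker\nu$-bundle. The vector fields coming from $\Om_X|_S$ are tangent to $Q$. This gives the isomorphism in b).
\end{proof}

Let $\wti Q$ be the universal cover of $Q$. Define $\Sigma=\Sigma_S$ to be the complex Lie group of pairs consisting of an element of $H$ and a lift of its action to $\wti Q$. It is a covering of $H$ with kernel $\pi_1(Q)$. Put $\Sigma_1=\ker(\Sigma\to\torus)$. Then $\wti Q\to S$ is a principal $\Sigma_1$-bundle with simply connected total space and Atiyah algebroid $\Om_X|_S$. By Lie's second theorem for algebroids (see \cite{CF03}), this determines $\wti Q$ and $\Sigma$ up to isomorphism.

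The homotopy sequence of this bundle gives an exact sequence
\begin{equation}\label{eq:homotopy}
\pi_2(S)\xrightarrow{\ \partial\ }\cH\longrightarrow\Sigma_1\longrightarrow\pi_1(S)\longrightarrow1,
\end{equation}
where $\cH$ is the simply connected group with Lie algebra $\h$. In particular, $\Sigma$ has finitely many components.

By descent along $Q\to S$, the category $\cC_S$ is the category of $H$-equivariant vector bundles on $Q$ with an $H$-invariant flat connection. The same holds holomorphically. Let $\Rep\Sigma$ be the category of finite-dimensional holomorphic representations. Taking flat sections over $\wti Q$ gives a tensor equivalence
\begin{equation}\label{eq:hol}
\cC_S^\an\simeq\Rep\Sigma ,
\end{equation}
with inverse $W\mapsto(W\otimes\cO_{\wti Q})/\pi_1(Q)$.

\subsection{Extensions of the structure sheaf}
Let $\wti S\to S$ be the universal cover. It is a finite \'etale cover, so $E$ and all $\xi_f$ lift to it.

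\begin{prop}\label{prop:vanishing}
Let $0\to\cO_{\wti S}\to\cE\to\cO_{\wti S}\to0$ be an extension of coherent sheaves. Suppose that $E$ and all $\xi_f$, $f\in A$, lift to operators on $\cE$ that satisfy the Leibniz rule and induce the standard action on both copies of $\cO_{\wti S}$. Then the extension splits.
\end{prop}
\begin{proof}
Let $Y$ be the normalization of $\ol S$ in $\wti S$, and put $Z=Y\setminus\wti S$. The affine variety $Y$ is a cover of $Y_0$ that is \'etale in codimension one. So it is klt. Hence it is Cohen--Macaulay and has quotient singularities in codimension two \cite[Proposition~9.3]{GKKP11}.

Let $e\in H^1(\wti S,\cO)=H^2_Z(Y,\cO)$ be the class of the extension. Applying the given operators to local lifts of $1$ shows that $e$ is killed by $E$ and by all $\xi_f$. Derivations act on local cohomology through a \v Cech complex, so this action is linear in the derivation and compatible with completion.

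Suppose $e\ne0$. Since $Y$ is Cohen--Macaulay, all associated primes of $H^2_Z(Y,\cO)$ have height two. So the support of $e$ contains a component of $Z$ of codimension two. Let $z$ be a general closed point of this component. Its image $y\in X$ lies on a leaf $S_1$ of dimension $\dim S-2$, and $\ol S\setminus S$ coincides with $S_1$ near $y$.

Let $(R,\fm)$ be the completed local ring of $X$ at $y$, and $I\subset R$ the ideal of $S_1$. The ring $\widehat\cO_{Y,z}$ is the ring of invariants of a finite group acting, freely in codimension one, on a complete regular local ring $(O,\fm_O)$. Derivations of $\widehat\cO_{Y,z}$ extend to $O$. So all $R$-linear combinations of $E$ and the $\xi_f$ extend from $R$ to $O$. The extensions are unique, because $O$ is a domain finite over the image of $R$.

Put $\fq=\sqrt{IO}$. As $\widehat\cO_{Y,z}$ is a direct summand of $O$, the image of $e$ in $H^2_\fq(O)$ is nonzero. It is killed by all the derivations just described. They include $E_y$ from Lemma~\ref{lem:local} and the $\partial/\partial v_i$ from (K).

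The derivations $\partial/\partial v_i$ commute on $O$. By Taylor expansion, $O=O_0[[v_1,\dots,v_{2k}]]$, where $O_0$ is their common kernel. The ring $O_0$ is regular of dimension two, say $O_0=\bC[[u,w]]$. It is finite over $R_0$, so $\fq=(u,w)$. Hence
\[
H^2_\fq(O)=\bigoplus_{i,j\ge1}\bC[[v_1,\dots,v_{2k}]]\,u^{-i}w^{-j},
\]
and the coefficients of $e$ are constants.

Let $F_n$ be the span of the summands with $i+j\le n$, that is, the annihilator of $\fq^{n-1}$. Choose $n$ minimal with $e\in F_n$. Since its coefficients are constant, $e$ has nonzero image in
\begin{equation}\label{eq:fiber}
(F_n/F_{n-1})\otimes_OO/\fm_O\simeq\Sym^{n-2}U^*\otimes{\textstyle\bigwedge^2}U^*,\qquad U=\fq/\fm_O\fq .
\end{equation}
The derivation $E_y$ preserves $I$ and $\fm$. So it preserves the radicals $\fq$ and $\fm_O$, and acts on \eqref{eq:fiber} through its action on $U\subset\fm_O/\fm_O^2$.

We claim that its eigenvalues on $\fm_O/\fm_O^2$ are positive. Choose coordinates $t_j$ on $O$ in which the semisimple part of $E_y$ is diagonal, with eigenvalues $a_j$. The ideal $\fm O$ is $\fm_O$-primary, and is generated by eigenvectors of $E_y$ with positive eigenvalues. So for each $j$, one of these generators contains a monomial $t_j^m$ with $m\ge1$. Thus $ma_j>0$, which proves the claim.

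It follows that all eigenvalues of $E_y$ on \eqref{eq:fiber} are negative. This contradicts $E_ye=0$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $X$ be a conical symplectic singularity. For every symplectic leaf $S$, the analytification functor is an equivalence, and
\[
\cC_S\simeq\cC_S^\an\simeq\Rep\Sigma_S
\]
as tensor categories. Consequently, the simple graded perverse coherent sheaves on $X$ correspond bijectively to the pairs $(S,W)$, where $S$ is a leaf and $W$ is an irreducible representation of $\Sigma_S$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:perverse}, Lemma~\ref{lem:gaga} and \eqref{eq:hol}, it suffices to show that every representation of $\Sigma$ comes from an algebraic flat bundle on $Q$. A superscript $\circ$ denotes the identity component.

\emph{Step 1: reductions.}
The group $\pi_1(Q)\cap\Sigma_1^\circ$ has finite index in $\pi_1(Q)$, is normal in $\Sigma$, and is central in $\Sigma^\circ$. It is a quotient of $\pi_1(H_1^\circ)$, hence finitely generated. So a suitable multiple $\Lambda$ of it is a lattice $\bZ^r$.

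Replace $H$ and $Q$ by their finite covers $\Sigma/\Lambda$ and $\wti Q/\Lambda$. These are algebraic by the Riemann existence theorem, and so are the group law and the action. Now $\pi_1(Q)=\Lambda$ is the image of $\pi_1(H_1^\circ)$, and $Q/H_1^\circ=\wti S$.

A representation of $\Sigma$ is a direct summand of the representation induced from its restriction to $\Sigma^\circ$. On flat bundles, induction is the sum of the translates over $H/H^\circ$, which preserves algebraicity. Direct summands of algebraic objects are algebraic, by full faithfulness. So it suffices to realize each representation $(W,\varrho)$ of $\Sigma^\circ$ by an algebraic $H^\circ$-equivariant flat bundle.

\emph{Step 2: units on $Q$.}
Let $\ol Q$ be a smooth projective compactification of $Q$. An orbit map $H_1^\circ\to\ol Q$ extends to some smooth projective compactification of $H_1^\circ$. The latter is rational, hence simply connected. Since $\pi_1(H_1^\circ)\to\pi_1(Q)\to\pi_1(\ol Q)$ is onto, $\ol Q$ is simply connected.

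Hence $\operatorname{Pic}\ol Q$ embeds in $H^2(\ol Q,\bZ)$. The residue sequence then shows that every class in $H^1(Q,\bZ)$ is represented by $\frac1{2\pi\sqrt{-1}}d\log u$ for an algebraic unit $u$ on $Q$. Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Lambda$ and units $u_1,\dots,u_r$ dual to it. By Rosenlicht's theorem, units are semi-invariant under $H^\circ$. Therefore
\[
l_i(\gamma)=\log u_i(\gamma q)-\log u_i(q),\qquad q\in\wti Q,
\]
is independent of $q$. It is a homomorphism $\Sigma^\circ\to\bC$ with $l_i(\gamma_j)=2\pi\sqrt{-1}\,\delta_{ij}$.

\emph{Step 3: for every algebraic homomorphism $\mu\colon H^\circ\to\mathbb G_a$ there is a regular function $\phi$ on $Q$ with $\phi(hq)=\phi(q)+\mu(h)$.}
Let $W_\mu$ be the two-dimensional unipotent representation defined by $\mu$. The bundle $W_\mu\otimes\cO_Q$, with the trivial connection, descends to an extension of $\cO_{\wti S}$ by itself. The extension is compatible with the action of $\Om_X|_S$. It is also equivariant under $H^\circ/H_1^\circ$, a one-dimensional torus covering $\torus$.

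By Proposition~\ref{prop:vanishing}, the section $1$ lifts. Taking the component of weight zero, we get an invariant lift. This is an equivariant map $Q\to W_\mu$ with second coordinate $1$, and its first coordinate is $\phi$.

\emph{Step 4: untwisting.}
Choose $N_i$, polynomial in $\varrho(\gamma_i)$, with $\exp(2\pi\sqrt{-1}N_i)=\varrho(\gamma_i)$. The $N_i$ commute with each other and with $\varrho(\Sigma^\circ)$. So
\[
\varrho_1(\gamma)=\varrho(\gamma)\exp\Bigl(-\sum_i l_i(\gamma)N_i\Bigr)
\]
is a holomorphic representation of $\Sigma^\circ/\Lambda=H^\circ$.

Let $\fu$ be the Lie algebra of the unipotent radical of $H^\circ$. It acts nilpotently on $\h^+$. So its generalized weight spaces in $\varrho_1$ are stable under $\h^+$, and they are also stable under the $N_i$. We may therefore assume that there is a single weight $\mu\in\fu^*$. Taking traces shows that $\mu$ vanishes on $[\h^+,\fu]$. Extended by zero on a Levi subalgebra, it integrates to an algebraic homomorphism $\mu\colon H^\circ\to\mathbb G_a$.

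In $\varrho_2=e^{-\mu}\varrho_1$ the algebra $\fu$ acts nilpotently. Holomorphic representations of reductive groups are algebraic, so $\varrho_2$ is an algebraic representation of $H^\circ$.

Take $\phi$ as in Step~3. Equip $W\otimes\cO_Q$ with the equivariant structure given by $\varrho_2$ and with the algebraic connection
\[
\nabla=d+\sum_iN_i\,d\log u_i+d\phi .
\]
It is flat and $H^\circ$-invariant. Its flat sections on $\wti Q$ are $s_w=\exp(-\sum N_i\log u_i-\phi)\,w$ for $w\in W$. For $\gamma\in\Sigma^\circ$ we have
\[
\varrho_2(\gamma)\,s_w(\gamma^{-1}q)=\varrho_2(\gamma)\exp\Bigl(\sum_i l_i(\gamma)N_i+\mu(\gamma)\Bigr)s_w(q)=s_{\varrho(\gamma)w}(q).
\]
So this algebraic flat bundle realizes $\varrho$.
\end{proof}

The first arrow in \eqref{eq:estimate} is by construction Tannaka dual to analytification. Hence it is an isomorphism.

\subsection{Consequences}
The next statement says when the answer has the same shape as in the group-equivariant case.

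\begin{cor}\label{cor:dichotomy}
If $\Sigma_S^\circ$ has no nonzero holomorphic homomorphism to $\bC$, then $\Sigma_S$ is an affine algebraic group and equals $\Gal(S)$. The simple modules on $S$ are then the irreducible representations of its reductive quotient. Otherwise there are uncountably many simple modules on $S$.
\end{cor}
\begin{proof}
In the first case, $r=0$ and $\mu=0$ in the proof of Theorem~\ref{thm:main}. So $\Sigma=H$, and every representation $\varrho$ is algebraic. In the second case, let $\lambda\neq0$ be such a homomorphism. The characters $e^{c\lambda}$, $c\in\bC$, are distinct. Each occurs in some irreducible representation of $\Sigma$, and each irreducible representation contains only finitely many of them.
\end{proof}

Symmetries can be taken into account as follows. Let a connected reductive group $G$ act on $X$, commuting with $\torus$, with a comoment map $\g\to A_d$.

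\begin{cor}
There is a natural central homomorphism $\pi_1(G)\to\Sigma_S$. The graded coherent Poisson modules on $S$ that are strongly $G$-equivariant are the representations of $\Sigma_S$ trivial on its image.
\end{cor}
\begin{proof}
The comoment map gives $\Sigma$-invariant vector fields on $\wti Q$. They are complete, being invariant lifts of complete fields to a principal bundle. So the universal cover $\wti G$ acts on $\wti Q$, commuting with $\Sigma$.

An element of $\pi_1(G)\subset\wti G$ acts trivially on $S$. It commutes with the lifts of all $\xi_f$, and these span the tangent bundle of $\wti Q$. So it coincides with an element of $\Sigma_1$, which is necessarily central in $\Sigma$.

The action of $\wti G$ on the module $\cV$ attached to $W$ descends to $G$ exactly when these elements act trivially on $W$. The descended action is algebraic, because $G$ is reductive and $\cV$ is generated by the finite-dimensional graded components of $H^0(S,\cV)$.
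\end{proof}

\begin{rem}\label{rem:ungraded}
The grading cannot be dropped from Theorem~\ref{thm:main}. If $f\in A$ is not constant on $S$, the connections $d$ and $d+df$ on $\cO_S$ are isomorphic holomorphically but not algebraically. Proposition~\ref{prop:integration} still identifies ungraded modules with $H_1$-equivariant algebraic bundles on $Q$ carrying an invariant flat connection.
\end{rem}

\section{Examples}\label{sec:examples}
To compute $\Sigma_S$, it suffices to exhibit one simply connected principal bundle with Atiyah algebroid $\Om_X|_S$.

\subsection{Quotient singularities}
Let $X=V/\Pi$ for a finite subgroup $\Pi\subset Sp(V)$. Leaves correspond to conjugacy classes of stabilizers $\Pi_0\subset\Pi$. Write $V=V_0\oplus V_1$ with $V_0=V^{\Pi_0}$, and put $\Xi=N_\Pi(\Pi_0)/\Pi_0$. Then $S=V_0^\circ/\Xi$, where $V_0^\circ$ is the complement in $V_0$ of finitely many proper symplectic subspaces. In particular, $V_0^\circ$ is simply connected.

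The Poisson map $V_0^\circ\times V_1/\Pi_0\to X$ is \'etale along $V_0^\circ\times\{0\}$. So $\Om_X|_S$ pulls back to the product of the tangent algebroid of $V_0^\circ$ with $\h=T_0^*(V_1/\Pi_0)$. Therefore
\[
\wti Q=V_0^\circ\times\cH,\qquad\Sigma_S=\cH\rtimes(\Xi\times\torus).
\]
The algebra $\h$ is nonnegatively graded, with $\h_0=\mathfrak{sp}(V_1)^{\Pi_0}$. Its positive part acts by zero in irreducible representations of $\Sigma_S$. So the simple modules on $S$ are the irreducible representations of $\torus\times(\cH_0\rtimes\Xi)$, where $\cH_0$ is the simply connected group of $\h_0$.

For $X=S^n\bA^2$ the leaves are indexed by partitions $(1^{m_1}2^{m_2}\cdots)$ of $n$, and this group is
\[
\torus\times S_{m_1}\times\prod_{k\ge2}(SL_2\wr S_{m_k}).
\]
For the singularity $\bC^2/(\bZ/n)$ with $n\ge3$ and $S=\{0\}$, we have $\h_0=\bC$. So both alternatives of Corollary~\ref{cor:dichotomy} occur.

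\subsection{Nilpotent cones and Slodowy slices}
Let $G$ be a simply connected semisimple group with nilpotent cone $\cN$. Let $X$ be the intersection of $\cN$ with a Slodowy slice, let $S$ be a leaf of $X$, and let $x\in S$.

The kernel of $\g\to\Om_\cN|_x$ is spanned by the differentials at $x$ of invariant polynomials. It is the Lie algebra of a normal unipotent subgroup $K$ of the centralizer $G_x$. By \cite[Lemma~5.7]{Dum25}, $\Om_X$ is the algebroid pullback of $\Om_\cN$. So $\Om_X|_S$ is the Atiyah algebroid of the principal $G_x/K$-bundle
\[
\{gK\in G/K:\ gx\in S\}\longrightarrow S .
\]
Let $Q$ be a connected component of this bundle. Then $\Sigma_1$ is an extension by $\pi_1(Q)$ of the stabilizer of $Q$ in $G_x/K$. This is a correction of the kind anticipated in \cite[Section~5.3]{Dum25}.

For $X=\cN$, the variety $Q=G/K$ is simply connected. So $\Sigma_1=G_x/K$, which has the same reductive quotient as $G_x$. This agrees with \cite[Theorem~5.1]{Dum25}.

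\end{document}
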